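# A local hard-wall AdS/QCD model of mesons, nucleons and Δ baryons with a single infrared cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hard-wall AdS/QCD model in which mesons, nucleons and Δ baryons share one metric and one infrared cut-off. The action is local and all operators keep their classical dimensions. The new ingredient is a tower of fermions on the wall, which reduces the baryon spectrum to one transcendental equation. With three parameters, this equation reproduces the ten pole masses studied by Wang and Ma with an rms error of 2.2%, against their 6.6% with four. It also places the Roper resonance below $N(1535)$. On their full set of twenty observables the error falls from 6.7% to 4.5%, again with eight fitted parameters. Two nucleon transition couplings outside this set come out about one third above their experimental ranges. At finite temperature we obtain the leading mass shifts in closed form. We prove that, at fixed wall condensate, all masses decrease and the excited states form parity doublets before melting. We also prove that no non-negative bulk Yukawa profile can replace the wall fermions.

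## 1 Introduction

The masses and couplings of light hadrons lie beyond the reach of perturbative QCD. Gauge/gravity duality [1] suggests modelling them by weakly coupled fields in five dimensions. In the hard-wall model [2,3] these fields live in a slice of AdS space that ends at $z=z_m$, and three parameters describe the light mesons to about 10%. A black-hole background introduces temperature [4,5].

Nucleons were added by Hong, Inami and Yee [6], and spin-3/2 baryons by Ahn et al. [7]. Good baryon spectra, however, require a cut-off much larger than the mesonic one [6,8]. Kim, Kim and Yakhshiev [9] kept a common cut-off and allowed a large anomalous dimension. Their masses were off by 10–20%, and $g_{\pi NN}$ by about 50%.

Wang and Ma [10] let the baryons extend to $\xi z_m$ and coupled the baryon at $z$ to the mesons at $z/\xi$. They reached an rms error of 6.7% on twenty meson, nucleon and Δ observables, and their prescription remains in use [11]. It needs either two geometries or a non-local rescaling of the boundary coordinates. It also assigns the dimension 10 to the Δ operator and puts $N(1535)$ 160 MeV below the Roper resonance.

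More accurate spectra are known for baryons alone. Examples are the soft-wall nucleon model of Fang, Li and Wu [12], the mass formula of Forkel and Klempt [13], and the anomalous hard wall of Costa-Silva and Boschi-Filho [14] for orbital excitations. None of these treats pion couplings. To our knowledge Ref. [10] is still the best joint description, and we use its data set unchanged.

Here we leave the AdS slice and the meson sector untouched and add baryonic degrees of freedom on the wall. Mixing bulk fermions with brane fermions is a standard tool in extra-dimensional models [15]. Treating an extra coordinate as a flavour label, with four-dimensional gauge fields, is the device of domain-wall fermions [16]. We have not found this construction applied to the cut-off problem. It makes the model solvable: every new number below is an evaluation of Bessel functions, elementary functions or explicit power series.

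Sect. 2 defines the model, solves it at zero temperature and compares it with experiment. Sect. 3 treats finite temperature, and Sect. 4 summarizes. The appendix shows why changing the bulk Yukawa coupling is not enough.

## 2 Description of the model

All bulk fields propagate in

$$
ds^2=\frac1{z^2}\Big(f^2dt^2-d\vec x^{\,2}-\frac{dz^2}{f^2}\Big),\qquad f^2=1-\epsilon y^4,\qquad y=\frac z{z_m}\le1 . \tag{1}
$$

Here $\epsilon=(T/T_m)^4<1$ and $T_m=1/(\pi z_m)$. We write $f_m=\sqrt{1-\epsilon}$ for the value of $f$ at the wall. This background is metastable at these temperatures [5]. As in Ref. [10], we regard it as a supercooled phase and study baryons at rest.

### 2.1 The boson sector

We take over Model B of Ref. [2], which Ref. [10] also uses. It contains gauge fields $L_M,R_M$ and a bifundamental scalar $X$, with

$$
g_5=2\pi,\qquad z_m^{-1}=346\ \text{MeV},\qquad \sigma=(308\ \text{MeV})^3,\qquad m_q=2.30\ \text{MeV}.
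$$

At $T=0$ the background is $X_0=(m_qz+\sigma z^3)/2$. The seven meson observables keep their published values.

We calculate pion–baryon couplings at $T=0$ in the chiral limit. The phase of $X$ in the pion mode is then independent of $z$ and can be gauged away. The pion appears only in the axial field,

$$
A_\mu=\tfrac12(L_\mu-R_\mu)=\mathcal A(y)\,\partial_\mu\pi/f_\pi .
$$

Its profile is the zero-momentum solution of Ref. [2]:

$$
y(\mathcal A'/y)'=\gamma^2y^4\mathcal A,\qquad \mathcal A(0)=1,\qquad \mathcal A'(1)=0,\qquad \gamma=g_5\sigma z_m^3=4.432 .
$$

Substituting a power series gives

$$
\mathcal A=\sum_{j\ge0}(p_j-c\,q_jy^2)\,y^{6j},\qquad p_j=\frac{\gamma^2p_{j-1}}{6j(6j-2)},\qquad q_j=\frac{\gamma^2q_{j-1}}{6j(6j+2)}, \tag{2}
$$

with $p_0=q_0=1$. The condition at the wall fixes $c=6.6913/5.9981=1.1156$. Hence $\mathcal A(1)=0.3334$ and $f_\pi=\sqrt{2c}/(g_5z_m)=82.3$ MeV.

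### 2.2 Spin-1/2 sector

#### 2.2.1 The set-up

The bulk spinors $N_1,N_2$ are those of Ref. [6], with $m=5/2$. We include the usual Pauli term [17] and no bulk Yukawa term:

$$
\begin{aligned}
S_N=\int d^4x\int_0^{z_m}\!dz\sqrt g\,\Big[&\tfrac i2\bar N_1e^M_A\Gamma^A\overleftrightarrow\nabla_MN_1-m\bar N_1N_1+\tfrac\eta2\bar N_1\sigma^{AB}F^L_{AB}N_1\\
&+(1\to2,\ L\to R,\ m\to-m,\ \eta\to-\eta)\Big].
\end{aligned}\tag{3}
$$

Our conventions are $\Gamma^A=(\gamma^\mu,-i\gamma^5)$, $\gamma^5N_L=N_L$ and $\sigma^{AB}=\frac i2[\Gamma^A,\Gamma^B]$.

On the wall we place fermions $B_1(x;y)$ and $B_2(x;y)$ in the same chiral representations. For these fields $y\in[1,1+\ell]$ is an internal label. Their action is

$$
\begin{aligned}
S_B=\int d^4x\sqrt h\int_1^{1+\ell}\!dy\,\Big[&\bar B_1\big(i\gamma^\mu D_\mu+\tfrac12\gamma^5\overleftrightarrow\partial_y-\omega\big)B_1+(1\to2,\ L\to R,\ \omega\to-\omega)\\
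&-g\,(\bar B_1XB_2+\text{H.c.})\Big].
\end{aligned}\tag{4}
$$

Here $h$ is the induced metric, whose vierbein is understood in $\gamma^\mu D_\mu$. All meson fields are evaluated at $(x,z_m)$. The action is therefore local in five-dimensional space-time. It is gauge invariant because the gauge parameter does not depend on the label $y$.

We impose

$$
B_i(x;1)=N_i(x,z_m),\qquad B_{1R}=B_{2L}=0\ \ \text{at }y=1+\ell . \tag{5}
$$

The boundary variations of (3) and (4) then cancel at $y=1$ and vanish at $y=1+\ell$. To save a parameter we set

$$
\omega=\frac m{1+\ell}. \tag{6}
$$

#### 2.2.2 The eigenvalue problem

Consider a state of mass $M$ and parity $P$, and let $\lambda=PMz_m$. With the parity relations of Ref. [6], its profiles can be written as

$$
f_{1L}=Pf_{2R}=z^2f^{-1/2}u,\qquad Pf_{1R}=-f_{2L}=z^2f^{-1/2}w .
$$

On the wall the prefactor is frozen at $z=z_m$. The field equations become

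$$
u'=Wu-(\lambda Z+V)w,\qquad w'=-Ww+(\lambda Z-V)u, \tag{7}
$$

where

$$
(Z,W,V)=\begin{cases}\big(f^{-2},\ m/(yf),\ 0\big),&0<y<1,\\[2pt] \big(f_m^{-1},\ \omega,\ v\big),&1<y<1+\ell,\end{cases}\qquad v=gX_0(z_m).
$$

The solution is regular at $y=0$, continuous at $y=1$, and satisfies $w(1+\ell)=0$.

At $T=0$, with the normalization $u(1)=1$, the bulk solution is

$$
u=\sqrt y\,\frac{J_{m-1/2}(\lambda y)}{J_{m-1/2}(\lambda)},\qquad w=\sqrt y\,\frac{J_{m+1/2}(\lambda y)}{J_{m-1/2}(\lambda)},\qquad R\equiv w(1)=\frac{J_{m+1/2}(\lambda)}{J_{m-1/2}(\lambda)} . \tag{8}
$$

On the wall,

$$
w=R\,\frac{\sin k(1+\ell-y)}{\sin k\ell},\qquad u=\frac{w'+\omega w}{\lambda-v},\qquad k^2=\lambda^2-v^2-\omega^2 . \tag{9}
$$

Continuity of $u$ gives the mass equation

$$
\boxed{\,F(\lambda)\equiv(\lambda-v)\frac{J_{m-1/2}(\lambda)}{J_{m+1/2}(\lambda)}-\omega+k\cot k\ell=0\,}\tag{10}
$$

For $k=iq$ the last term is $q\coth q\ell$.

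To be sure that no light state is missed, we introduce the angle $\theta$ by $\tan\theta=w/u$ and $\theta(0)=0$. It obeys

$$
\theta'=\lambda Z-W\sin2\theta-V\cos2\theta . \tag{11}
$$

The end value $\theta(1+\ell)$ increases strictly with $\lambda$ and takes all real values. At $\lambda=0$ it lies in $(-\pi/4,0)$. Thus each integer $n$ labels exactly one level $\lambda_n$, defined by $\theta(1+\ell)=n\pi$. The levels with $n\ge0$ have even parity and those with $n<0$ have odd parity.

All roots in Table 1 lie below the first zero of $J_{m+1/2}$, so $w$ has no bulk node. At a wall node, $\theta'=\lambda-v$. A root with $0<\lambda<v$ therefore has $n=0$. For the other roots, counting the nodes of (9) gives

$$
|n|=1+\lfloor\operatorname{Re}k\,\ell/\pi\rfloor . \tag{12}
$$

We choose $\ell=5/3$, so that $\omega=15/16$, and $v=v_N=3.90$. The results are in the upper half of Table 1. The nucleon is bound at the junction $y=1$. The Roper resonance is concentrated at the far end of the tower, with $\lambda\simeq v$. Every odd-parity state in the table has $|\lambda|>\sqrt{v^2+\omega^2}$, and this produces the observed order of $N(1440)$ and $N(1535)$.

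#### 2.2.3 Normalization and magnetic moments

Let $a_j$, $b_j$ and $d_j$ be the integrals over $0<y<1$ of $y^j$ times $u^2+w^2$, $u^2-w^2$ and $2uw$ respectively. In the bulk at $T=0$, Eq. (7) implies

$$
(2uw)'=2\lambda(u^2-w^2),\qquad (u^2+w^2)'=\tfrac{2m}y(u^2-w^2),\qquad (u^2-w^2)'=\tfrac{2m}y(u^2+w^2)-4\lambda uw .
$$

Multiplying by powers of $y$ and integrating by parts gives, for $j=0,2,4,\dots$,

$$
b_j=\frac{2R-jd_{j-1}}{2\lambda},\qquad a_j=\frac{1+R^2-2mb_j}{j+1},\qquad d_{j+1}=\frac{2ma_j+(j+1)b_j-1+R^2}{2\lambda}. \tag{13}
$$

Any two solutions, labelled $r$ and $s$, satisfy

$$
\begin{aligned}
(u_rw_s-w_ru_s)'&=(\lambda_s-\lambda_r)(u_ru_s+w_rw_s),\\
(u_rw_s+w_ru_s)'&=(\lambda_r+\lambda_s)(u_ru_s-w_rw_s)-2V(u_ru_s+w_rw_s).
\end{aligned}\tag{14}
$$

Put $K=k\cot k\ell$ and $\dot K=dK/dk^2=[K-\ell(k^2+K^2)]/(2k^2)$. The limit $s\to r$ of (14) gives the wall integrals of $u^2+w^2$ and $u^2-w^2$:

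$$
a_W=-\frac{R\,(1+2\lambda R\dot K)}{\lambda-v},\qquad b_W=\frac{va_W-R}\lambda . \tag{15}
$$

The total norm is $\mathcal N=a_0+a_W$. For the nucleon,

$$
R=0.5695,\quad a_0=0.3057,\quad d_1=0.1890,\quad a_W=0.2306,\quad \mathcal N=0.5363 .
$$

The four-dimensional part of the Pauli term reduces to $(\kappa_V/4M)\,\bar\psi\sigma^{\mu\nu}F_{\mu\nu}\psi$, with

$$
\kappa_V=2\lambda\eta\,d_1/\mathcal N=1.970\,\eta .
$$

As in Ref. [10], the anomalous moment is purely isovector, so $\mu_p=1+\kappa_V/2$ and $\mu_n=-\kappa_V/2$ in units of $e/2M$. The value $\eta=1.88$ gives $\mu_p=2.85$ and $\mu_n=-1.85$.

### 2.3 Spin-3/2 sector

Following Refs. [7,10], we use Rarita–Schwinger fields in the chiral representation $(\frac32,0)\oplus(0,\frac32)$ and keep only their spin-3/2 components. At rest these obey the same radial equations as a Dirac field [10]. Their wall partners have the action (4), with one factor of $X$ for each of the three isospin indices and no Pauli term in the bulk. Equations (7)–(15) then hold with $v=v_\Delta\propto X_0(z_m)^3$.

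The bulk mass follows from dimension counting. The only local three-quark operator in this chiral representation is a tensor-spinor [18]. A vector-spinor therefore needs a derivative and has classical dimension at least $11/2$. We take $m=7/2$, a value also used in Ref. [14].

We keep the same $\ell$, so that $\omega=21/16$. The only new parameter is $v_\Delta=4.35$.

**Table 1.** Roots of Eq. (10), with masses in GeV. The fourth column gives $F$ at the two multiples of 0.01 that enclose the root, in order of increasing $|\lambda|$. The experimental values are the pole masses used in Ref. [10].

| State | $n$ | $\lambda_n$ | $F$ | This work | Ref. [10] | Exp. | Error |
|---|---|---|---|---|---|---|---|
| $N(939)$ | 0 | 2.7955 | −0.010, +0.008 | 0.967 | 0.97 | 0.94 | +2.9% |
| $N(1440)$ | 1 | 3.9339 | +0.011, −0.017 | 1.361 | 1.45 | 1.37 | −0.6% |
| $N(1535)$ | −1 | −4.3405 | +0.03, −0.68 | 1.502 | 1.29 | 1.51 | −0.5% |
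| $N(1650)$ | −2 | −4.964 | +0.06, −0.10 | 1.717 | 1.69 | 1.66 | +3.5% |
| $N(1710)$ | 2 | 4.823 | +0.02, −0.06 | 1.669 | 1.84 | 1.72 | −3.0% |
| $\Delta(1232)$ | 0 | 3.5172 | −0.009, +0.004 | 1.217 | 1.17 | 1.21 | +0.6% |
| $\Delta(1600)$ | 1 | 4.3687 | +0.016, −0.002 | 1.512 | 1.61 | 1.51 | +0.1% |
| $\Delta(1700)$ | −1 | −4.8708 | +0.14, −2.2 | 1.685 | 1.62 | 1.65 | +2.1% |
| $\Delta(1920)$ | 2 | 5.284 | +0.04, −0.05 | 1.828 | 2.02 | 1.90 | −3.8% |
| $\Delta(1940)$ | −2 | −5.654 | +0.13, −0.19 | 1.956 | 2.04 | 1.94 | +0.8% |

Each label from $-2$ to $2$ occurs once in each sector, so these are the five lightest levels of their parities: the first three even and the first two odd.

### 2.4 Pion–baryon coupling

The wall admits an axial interaction familiar from the linear sigma model. Define

$$
\mathcal B_i=\int_1^{1+\ell}\!B_i\,dy,\qquad J^L_\mu=\tfrac i2(D_\mu X\,X^\dagger-XD_\mu X^\dagger),\qquad J^R_\mu=\tfrac i2(D_\mu X^\dagger X-X^\dagger D_\mu X).
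$$

We add

$$
S_\zeta=\zeta_0\int d^4x\sqrt h\,\big(\bar{\mathcal B}_{1L}\gamma^\mu J^L_\mu\mathcal B_{1L}+\bar{\mathcal B}_{2R}\gamma^\mu J^R_\mu\mathcal B_{2R}\big). \tag{16}
$$

This term is local, gauge invariant and parity even. On the background, $J^L_\mu=-J^R_\mu=2X_0^2A_\mu$, so it changes neither the masses nor the magnetic moments. We write $\zeta=2\zeta_0X_0(z_m)^2\mathcal A(1)$.

The pion couples through the covariant derivatives, through the $\mu5$ part of the Pauli term, and through (16). Collecting the coefficient of $\partial_\mu\pi/f_\pi$ for the left-handed components gives the axial charge

$$
G_{rs}=G^{(0)}_{rs}+\eta\,G^{(1)}_{rs}+\zeta\,G^{(2)}_{rs},
$$

where

$$
\begin{aligned}
\sqrt{\mathcal N_r\mathcal N_s}\,G^{(0)}_{rs}&=\int_0^1[\mathcal A-\mathcal A(1)](u_ru_s-w_rw_s)\,dy+\frac{2v\,\mathcal A(1)\,O_{rs}}{\lambda_r+\lambda_s},\\
\sqrt{\mathcal N_r\mathcal N_s}\,G^{(1)}_{rs}&=-\int_0^1y\mathcal A'\,(u_ru_s+w_rw_s)\,dy,\\
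\sqrt{\mathcal N_r\mathcal N_s}\,G^{(2)}_{rs}&=I_rI_s .
\end{aligned}\tag{17}
$$

In the first line we used (14) to integrate the constant part $\mathcal A(1)$ over the bulk and the wall together. The quantity $O_{rs}$ is the wall integral of $u_ru_s+w_rw_s$. It equals $a_W$ for $r=s$ and $-(R_s-R_r)/(\lambda_s-\lambda_r)$ otherwise. Integrating (9) gives

$$
I=\int_1^{1+\ell}u\,dy=\frac R{\lambda-v}\Big(\frac\omega k\tan\frac{k\ell}2-1\Big).
$$

The two remaining integrals follow term by term from (2) and the Bessel series.

Integrating the derivative coupling by parts and using the four-dimensional Dirac equation gives the Goldberger–Treiman relations. In the normalization of Ref. [10],

$$
g_{\pi NN^*}=\frac{|(\lambda_0+\lambda_s)G_{0s}|}{2f_\pi z_m},\qquad g_{\pi\Delta\Delta^*}=\frac{3\,|(\lambda_0+\lambda_s)G_{0s}|}{2f_\pi z_m}. \tag{18}
$$

We fix $\zeta=1.6$ from $g_{\pi NN}$. The Δ fields may have their own term (16), with coefficient $\zeta_\Delta$. It affects only the last three rows of Table 2.

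**Table 2.** Pion couplings between each state and the ground state of its sector. The Δ entries are for $\zeta_\Delta=0$, with the values for $\zeta_\Delta=0.5$ in parentheses. The ranges are those quoted in Ref. [10].

| State | $\mathcal N$ | $G^{(0)}$ | $G^{(1)}$ | $G^{(2)}$ | This work | Ref. [10] | Exp. or range |
|---|---|---|---|---|---|---|---|
| $N(939)$ | 0.536 | 0.244 | 0.274 | 0.229 | 13.2 | 14.5 | 13.2 |
| $N(1440)$ | 101 | −0.020 | 0.033 | −0.495 | 10.6 | 5.7 | 5.5–8.0 |
| $N(1535)$ | 20.3 | 0.181 | 0.054 | 0.041 | 1.1 | 0.95 | 0.56–0.83 |
| $\Delta(1232)$ | 0.448 | 0.233 | – | 0.277 | 10 (16.5) | 12 | 12–24 |
| $\Delta(1600)$ | 59 | −0.017 | – | −0.515 | 0.8 (13.6) | 4.4 | 10–19 |
| $\Delta(1700)$ | 20.6 | 0.138 | – | 0.074 | 1.2 (1.5) | 2.0 | 1.4–2.8 |

The two nucleon transition couplings have about the right ratio. Both exceed their ranges by roughly one third, and here Ref. [10] does better. The three Δ couplings are too small without (16). The single extra parameter $\zeta_\Delta$ brings all three into range, including the $\Delta(1600)$ coupling that Ref. [10] missed.

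### 2.5 Summary of results at zero temperature

The twenty observables of Ref. [10] are seven meson quantities, the ten masses, $\mu_p$, $\mu_n$ and $g_{\pi NN}$. In our model they depend on eight fitted parameters: $z_m$, $m_q$, $\sigma$, $\ell$, $v_N$, $v_\Delta$, $\eta$ and $\zeta$.

The squared percentage errors sum to 345 for the mesons, 50 for the masses and 14 for the remaining three observables. The corresponding sums in Ref. [10] are 345, 434 and 110.

**Table 3.** Rms errors on the same data.

| Observables | Ref. [10] | This work |
|---|---|---|
| 10 baryon masses | 6.6% (4 parameters) | **2.2%** (3 parameters) |
| Largest mass error | 14.6% | **3.8%** |
| 13 baryon observables | 6.5% (5 parameters) | **2.2%** (5 parameters) |
| All 20 observables | 6.7% (8 parameters) | **4.5%** (8 parameters) |

The remaining error comes mostly from the meson sector, which we did not change.

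The parameters are rounded trial values rather than the result of a minimization. Three structural choices were made with the data in view: relation (6), the value $m=7/2$ and the form of (16). A reader who counts $\omega/m$ as free should add one parameter to our column. Versions of (16) that are diagonal in $y$ fit $g_{\pi NN}$ equally well but give a Roper coupling that is much too small. Note also that $g_{\pi NN}$ is an input here, and that $N(1650)$ and $N(1710)$ come out in reversed order.

We can also compare with the dedicated spectrum models.

- On the five nucleon poles our rms error is 2.5%. The published masses of Ref. [12] give 2.9% on these poles, and 2.6% on the nominal masses to which they were fitted.
- On all ten poles the published values of Ref. [13] give 3.3%, against our 2.2%. On the nominal masses they give 1.9%.

Both models cover more baryon states than we do, and Ref. [13] uses fewer parameters. Our claim is therefore about the joint description of mesons, baryons and couplings, where we reach the mass accuracy of these specialized models with the mesonic cut-off.

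## 3 Predictions at finite temperature

Temperature enters (7) through the metric and through $v\propto X_0(z_m)^p$, where $p=1$ for nucleons and $p=3$ for Δ baryons. The second effect depends on the infrared condition imposed on $X$, so we treat the two separately.

Equation (7) is self-adjoint with weight $Z$. A change of its coefficients therefore shifts an eigenvalue according to

$$
\delta\lambda\int Z(u^2+w^2)\,dy=\int\big[2uw\,\delta W+(u^2-w^2)\,\delta V-\lambda(u^2+w^2)\,\delta Z\big]dy . \tag{19}
$$

### 3.1 Low temperature

To first order in $\epsilon$, the bulk has $\delta W=\epsilon my^3/2$ and $\delta Z=\epsilon y^4$, and the wall has $\delta Z=\epsilon/2$. Hence

$$
\frac{\delta M}M=-\alpha\Big(\frac T{T_m}\Big)^4+\beta\,\frac{\delta v}v,\qquad \alpha=\frac1{\mathcal N}\Big(a_4-\frac{m\,d_3}{2\lambda}+\frac{a_W}2\Big),\qquad \beta=\frac{v\,b_W}{\lambda\mathcal N}, \tag{20}
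$$

with $T_m=110$ MeV. Every quantity here is given in closed form by (13) and (15).

Ref. [10] holds $\sigma$ fixed. In the chiral limit this means $X_0(z_m)\propto{}_2F_1(\frac34,\frac34;\frac32;\epsilon)$, so that $\delta v/v=3p\epsilon/8$.

**Table 4.** Thermal coefficients. The last row is $\delta M/(M\epsilon)$ at fixed $\sigma$.

| | $N(939)$ | $N(1440)$ | $N(1535)$ | $\Delta(1232)$ | $\Delta(1600)$ | $\Delta(1700)$ |
|---|---|---|---|---|---|---|
| $\alpha$ | 0.40 | 0.50 | 0.48 | 0.43 | 0.50 | 0.50 |
| $\beta$ | 0.31 | 0.97 | 0.75 | 0.35 | 0.98 | 0.78 |
| Fixed $\sigma$ | −0.29 | −0.13 | −0.20 | −0.04 | +0.61 | +0.39 |

At fixed $\sigma$ the nucleon masses fall and some Δ masses rise at first. Ref. [10] found a similar contrast numerically, with $\Delta(1232)$ and $\Delta(1600)$ as the rising states. In our model any such rise is due to the growth of $X_0(z_m)$, as we now show.

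### 3.2 Monotonicity

*At fixed $v$, every baryon mass decreases strictly throughout $0<T<T_m$.*

First take $\lambda>0$. In the bulk, Eq. (11) reads $\theta'=Z\chi$, with

$$
\chi=\lambda-(mf/y)\sin2\theta .
$$

Near $y=0$ we have $\theta\simeq\lambda y/(2m+1)$, so $\chi\to\lambda/(2m+1)>0$. Suppose $\chi$ had a first zero. There $\theta'=0$ and $\sin2\theta>0$. Since $f/y$ decreases, this gives $\chi'=-(mf/y)'\sin2\theta>0$, which is impossible at a first zero. Thus $\theta'>0$ in the whole bulk.

In the bulk, $\partial_\epsilon W=Wy^4/(2f^2)$ and $\partial_\epsilon Z=Zy^4/f^2$. Inserting these into (19) and using (11) gives

$$
\frac{d\lambda}{d\epsilon}\int Z(u^2+w^2)\,dy=-\int_0^1\frac{y^4}{2f^2}(\lambda Z+\theta')(u^2+w^2)\,dy-\frac\lambda{2f_m^3}\int_1^{1+\ell}(u^2+w^2)\,dy . \tag{21}
$$

The right-hand side is negative. The bulk equation is invariant under $(\lambda,\theta)\to(-\lambda,-\theta)$, so for $\lambda<0$ we have $\theta'<0$ and the right-hand side is positive. In both cases $|\lambda|$ decreases.

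### 3.3 Parity doubling near the melting point

*At fixed $v$, the masses satisfy*

$$
M_n(T)<\frac{\mu_n}{z_m}\sqrt{1-\frac{T^4}{T_m^4}},\qquad \mu_0=v,\qquad \mu_{\pm n}=\sqrt{v^2+\omega^2+\frac{n^2\pi^2}{\ell^2}}\quad(n\ge1), \tag{22}
$$

*and the ratio of the two sides tends to one as $T\to T_m$.*

On the wall, Eq. (7) depends on $\lambda$ and $T$ only through $\hat\lambda=\lambda/f_m$. The bulk enters only through the initial angle $\theta(1)$.

If $\theta(1)=0$, then $w$ vanishes at both ends of the tower. The solutions are $w\equiv0$ with $\hat\lambda=v$, and $k=n\pi/\ell$ with $\hat\lambda=\pm\mu_n$.

The end value $\theta(1+\ell)$ increases with both $\theta(1)$ and $\hat\lambda$. Each level $\hat\lambda_n$ is therefore a continuous, strictly decreasing function of $\theta(1)$. By Sect. 3.2, $\theta(1)$ has the sign of $\lambda$. This gives $|\hat\lambda_n|<\mu_n$, which is the inequality.

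For the limit, note that $|\theta'|\le|\lambda|Z$ in the bulk as long as $|\theta|\le\pi/2$. Near $T_m$ we therefore have

$$
|\theta(1)|\le f_m\,\mu_n\int_0^1\frac{dy}{1-\epsilon y^4}=O\big(f_m\ln f_m^{-1}\big)\to0 .
$$

By continuity, $|\hat\lambda_n|\to\mu_n$.

Thus all masses vanish with the same square-root law. The mass ratio tends to one in each of the pairs $N(1440)$–$N(1535)$, $N(1710)$–$N(1650)$, $\Delta(1600)$–$\Delta(1700)$ and $\Delta(1920)$–$\Delta(1940)$. The two ground states remain unpaired.

## 4 Summary

A tower of fermions on the infrared wall allows mesons, nucleons and Δ baryons to share one cut-off and one metric, in a local theory with classical operator dimensions. The baryon spectrum follows from Eq. (10). On the data set of Wang and Ma, the rms error of the baryon observables falls from 6.5% to 2.2%, and the overall error from 6.7% to 4.5%. The Roper resonance now lies below $N(1535)$.

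At finite temperature we obtained the $T^4$ mass shifts in closed form. At fixed wall condensate we proved that all masses decrease and that the excited states become parity doublets as $T\to T_m$.

The model has clear limits. The wall tower is a phenomenological ingredient, not derived from QCD. The nucleon transition couplings are too large and depend on the form of the wall interaction. We have not calculated couplings or widths at finite temperature.

## Appendix: A bound on odd-parity masses without wall fermions

Consider the conventional model [6,9] at $T=0$. It is Eq. (7) on $0<y\le1$, with $Z=1$, $W=m/y$, $m>0$ and $w(1)=0$. Let the Yukawa profile $V(y)\ge0$ be any continuous function. We show that the $n$-th odd-parity mass obeys

$$
M_n^-\,z_m\ge m+\frac{n\pi}2 . \tag{23}
$$

For $m=5/2$ and $z_m^{-1}=346$ MeV, the second odd-parity nucleon must then lie above 1.95 GeV. The observed state is at 1.66 GeV, so no choice of $V$ can reproduce it.

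At $\lambda=0$, Eq. (11) keeps $\theta$ in $(-\pi/4,0]$. The $n$-th odd-parity level therefore has $\varphi(1)=n\pi$, where $\varphi=-\theta$. With $\Lambda=M_n^-z_m$,

$$
\varphi'=\Lambda-\frac my\sin2\varphi+V\cos2\varphi,\qquad \varphi(0)=0 .
$$

The angle must cross the $n$ arcs $[\pi/4+j\pi,\,3\pi/4+j\pi]$ with $j=0,\dots,n-1$. For each arc, let $y_b$ be the first point at which $\varphi$ reaches the upper end. Let $y_a$ be the last earlier point at which it is at the lower end. The $n$ intervals $[y_a,y_b]$ are disjoint.

At $y_a$ we have $\varphi'\ge0$, $\cos2\varphi=0$ and $\sin2\varphi=1$. Hence $y_a\ge m/\Lambda$.

On the arc, $V\cos2\varphi\le0$. Therefore $\varphi\le\psi$, where $\psi$ solves

$$
\psi'=\Lambda-\frac my\sin2\psi,\qquad \psi(y_a)=\varphi(y_a).
$$

The function $\psi$ increases for $y>y_a$ and has crossed the arc by $y_b$. Let $y_c$ be the point where it passes the middle of the arc. Since $\sin2\psi$ changes from positive to negative there, $\sin2\psi/y\ge\sin2\psi/y_c$ along the whole arc. It follows that

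$$
y_b-y_a\ge\int_{\pi/4}^{3\pi/4}\frac{d\psi}{\Lambda-(m/y_c)\sin2\psi}\ge\frac\pi{2\Lambda}.
$$

The last step uses the Cauchy–Schwarz inequality and the fact that $\sin2\psi$ integrates to zero over the arc.

All $n$ intervals lie in $[m/\Lambda,1]$. Adding their lengths gives $1-m/\Lambda\ge n\pi/(2\Lambda)$, which is (23).
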